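\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\ba{\mathbf a}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\neck}{neck}
\DeclareMathOperator{\irr}{irr}
\newcommand{\Pet}[1]{Pet_{#1}}

\begin{document}

\title[The normalization of the Peterson variety]{The normalization of the Peterson variety and quantum Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

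\begin{abstract}
We determine the normalization of every regular nilpotent Hessenberg variety in type A. Over an affine chart whose translates cover the variety, it has a basis of quantum Schubert polynomials divided by explicit monomials. In particular, it is Cohen--Macaulay. For the Peterson variety this computes the integral closure of the quantum cohomology ring of the flag variety. We deduce the number of branches of the Peterson variety at every point, and an affine paving of its normalization. We also show that $\Pet{n}$ has intersection cohomology in degree three for $n\ge8$, so that none of its resolutions is paved by affines.
\end{abstract}

\maketitle

\section{Introduction}
Write $Fl_n$ for the variety of complete flags $V_\bullet$ in $\C^n$, and let $N$ be the nilpotent matrix with $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j>1$. The Peterson variety is
\[
 \Pet{n}=\{V_\bullet\in Fl_n\mid NV_i\subseteq V_{i+1}\text{ for all }i<n\}.
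\]
Its cohomology resembles that of a Schubert variety. There is a paving by cells $X_J^\circ\cong\C^{|J|}$ for $J\subseteq[n-1]$, and Abe--Horiguchi--Kuwata--Zeng (\cite{AHKZ}) derived a positive multiplication rule from the geometry of the closures $X_J$ and of the divisors $D_i=X_{[n-1]\setminus\{i\}}$.

It is natural to ask how much of this resemblance survives at the singular points. Schubert varieties are normal and Cohen--Macaulay. They have resolutions paved by affines, and so have no odd intersection cohomology. Kostant (\cite{Kostant}) found that $\Pet{n}$ is in general not normal, and Abe--Insko (\cite{AI}) decided which regular nilpotent Hessenberg varieties are normal. As far as we know, the normalization itself has not been described. We show here that it is governed by Schubert calculus.

By work of Peterson and Kostant, the quantum cohomology ring $QH^*(Fl_n)$ is the coordinate ring of an affine open subset of $\Pet{n}$. It is free over $\C[q_1,\dots,q_{n-1}]$ on the Schubert classes $\sigma_w$. We prove that its integral closure is free on the elements
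\begin{equation}\label{eq:intro}
 \sigma_w\Big/\prod_{i=1}^{n-1}q_i^{\lfloor \ell_i(w)/n\rfloor},
 \qquad\text{where}\quad \ell_i(w)=\sum_{a\le i}(w(a)-a).
\end{equation}
The same formula, with the product taken over a subset of the indices, gives the normalization of every regular nilpotent Hessenberg variety (Theorem~\ref{thm:main}). All of these normalizations are therefore Cohen--Macaulay (Corollary~\ref{cor:CM}).

From \eqref{eq:intro} we obtain the number of branches of $\Pet{n}$ at each point (Theorem~\ref{thm:branches}). Along a cell of codimension one it is a number of necklaces. Along every smaller cell it is the greatest common divisor of the parts of the corresponding composition of $n$. It follows that the normalization is again paved by affines.

The resemblance to Schubert varieties ends there. We prove that $IH^3(\Pet{n})\ne0$ for $n\ge8$, and that its dimension is at least $(1-o(1))2^{n-2}$ (Theorem~\ref{thm:IH}). Hence the Peterson variety has no analogue of the paved resolutions of Bott and Samelson. Section~\ref{sec:relations} discusses earlier work and the questions that remain open.

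\section{Basic notations}
All varieties are defined over $\C$. We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$.

\subsection{Permutations and Schubert classes}
Let $w_0$ be the longest element of the symmetric group $S_n$. For $w\in S_n$ and $i\in[n-1]$, the number $\ell_i(w)$ in \eqref{eq:intro} can also be written as
\[
 \ell_i(w)=\#\{(a,b)\mid a\le i<b,\ w(a)>w(b)\}.
\]
It is the length of the shortest element of the coset $w(S_i\times S_{n-i})$. Thus $\ell_i$ is weakly increasing in the Bruhat order, and $\ell_i(w_0w)=i(n-i)-\ell_i(w)$.

Let $\mathsf H=H^*(Fl_n;\C)$. This is the quotient of $\C[y_1,\dots,y_n]$ by the symmetric polynomials without constant term, and the Schubert polynomials $\mathfrak S_w(y)$ form a basis of it. Let $F_i^a\subseteq\mathsf H$ be the span of the $\mathfrak S_w(y)$ with $\ell_i(w)\ge a$. A multiple of $\mathfrak S_u$ involves only $\mathfrak S_w$ with $w\ge u$, so $F_i^a$ is an ideal.

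\begin{lemma}\label{lem:sym}
Let $[i+1,n]=S\sqcup T$. Every homogeneous symmetric polynomial of degree $a$ in the variables $y_T=(y_l)_{l\in T}$ belongs to $F_i^{a-|S||T|}$.
\end{lemma}

\begin{proof}
If $S=\emptyset$, the polynomial is pulled back from the Grassmannian of $i$-planes. It is then a combination of $\mathfrak S_w$ with $\ell_i(w)=a$.

In general it is enough to treat a Schur polynomial $s_\lambda(y_T)$, where $\lambda$ has at most $|T|$ rows. We have
\[
 s_\lambda(y_T)=\sum_{\mu\subseteq\lambda}(-1)^{|\lambda/\mu|}\,s_\mu(y_{S\cup T})\,s_{\lambda'/\mu'}(y_S)
\]
(see \cite[Chap.~I]{Macdonald}). The last factor vanishes unless every row of $\lambda/\mu$ has at most $|S|$ boxes. Hence only terms with $|\mu|\ge a-|S||T|$ occur, and the first case applies to $s_\mu(y_{S\cup T})$.
\end{proof}

\subsection{Hessenberg varieties}
Let $h\colon[n]\to[n]$ be weakly increasing with $h(j)\ge j$. Let $H$ be the space of matrices $X$ with $X_{kj}=0$ for $k>h(j)$, and let $B$ be the group of invertible upper triangular matrices. The regular nilpotent Hessenberg variety is
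\[
 \Hess(N,h)=\{V_\bullet\mid NV_j\subseteq V_{h(j)}\text{ for all }j\}=\{gB\mid g^{-1}Ng\in H\}.
\]
If $h(j)=j$ for some $j<n$, it is a product of two smaller varieties of the same kind (\cite{Drellich}). \emph{We therefore assume throughout that $h(j)>j$ for all $j<n$.}

Call a pair $(j,k)$ an \emph{edge} if $j<k\le h(j)$. The intersection of $\Hess(N,h)$ with the Schubert cell $BwB/B$ is either empty or an affine space. In the second case its dimension is the number of edges $(j,k)$ with $w(j)>w(k)$ (\cite{Precup,Tymoczko}).

\begin{definition}
An index $i\in[n-1]$ is a \emph{bridge} if $(i,i+1)$ is the only edge $(j,k)$ with $j\le i<k$. For a bridge $i$, we put
\[
 D_i=\{V_\bullet\in\Hess(N,h)\mid NV_i\subseteq V_i\}.
\]
\end{definition}

\begin{example}
For $h=(3,3,4,6,6,6)$ the only bridge is $3$. For the Peterson variety every index is a bridge, and $D_i$ is the divisor considered in \cite{AHKZ}.
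\end{example}

The next lemma is essentially known (\cite{ADGH,AI}). We prove it in the form that we need.

\begin{lemma}\label{lem:R1}
The subscheme of $Fl_n$ defined by $g^{-1}Ng\in H$ is reduced and irreducible. Outside the union of the $D_i$, its singular locus has codimension at least two.
\end{lemma}

\begin{proof}
Put $X=g^{-1}Ng$. The scheme is smooth at $gB$ if $[\mathfrak{gl}_n,X]+H=\mathfrak{gl}_n$. Suppose that this equality fails at $g=uw$, with $u$ upper unitriangular. By the trace pairing, some matrix $Y\neq0$ commutes with $X$ and has $Y_{jk}=0$ unless $k>h(j)$. Then $gYg^{-1}$ is a polynomial in $N$ whose lowest term is a multiple of $N^m$ for some $m\ge1$. Conjugation by $u$ does not change the $m$-th superdiagonal of this matrix. So all entries $(a,a+m)$ of $wYw^{-1}$ are nonzero, and
\[
 w^{-1}(a+m)>h(w^{-1}(a))\qquad(1\le a\le n-m).
\]
Taking $a=1$ and $a=n-m$ gives $w(n)\ne1$ and $w(1)\ne n$. We conclude that the scheme is smooth along the cell of $w$ whenever $w(n)=1$ or $w(1)=n$.

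Counting equations shows that every component has dimension at least the number of edges. Only the cell of $w_0$ has this dimension. Thus the scheme is an irreducible local complete intersection. It is smooth along that cell, and hence reduced.

Now let the cell of $w$ have codimension one. Then $w$ increases along exactly one edge, and this edge has the form $(i,i+1)$ because $w\ne w_0$. If $(i-1,i+1)$ is an edge, then $w(1)=n$. If $(i,i+2)$ is an edge, then $w(n)=1$. In both cases the cell consists of smooth points. In the remaining case $i$ is a bridge, and
\[
 X_{i+1,i}=(u^{-1}Nu)_{w(i+1),w(i)}=0.
\]
So the cell is contained in $D_i$.
\end{proof}

\section{Geometric constructions}
In this section we describe an affine chart of $\Hess(N,h)$, a Schubert basis of its coordinate ring, and a family of arcs centered on $D_i$.

\subsection{An affine chart}
Let $M$ be the $n\times n$ matrix with $M_{j,j+1}=1$, with variables $M_{jj}=x_j$, with a variable $M_{kj}$ for every edge $(j,k)$, and with all other entries zero. We put $q_j=-M_{j+1,j}$. Let $P_{a,b}(z)$ be the monic characteristic polynomial of the principal submatrix indexed by $[a,b]$, with $P_{a,a-1}=1$. If $i$ is a bridge and $j>i$, expansion of the determinant gives
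\begin{equation}\label{eq:bridge}
 P_{1,j}=P_{1,i}\,P_{i+1,j}+q_i\,P_{1,i-1}\,P_{i+2,j}.
\end{equation}
We define
\begin{align*}
 A_h&=\C[M_{kj}\mid (j,k)\text{ is an edge}],\\
 R_h&=A_h[x_1,\dots,x_n]/(\text{coefficients of }P_{1,n}(z)-z^n).
\end{align*}
These rings are graded by $\deg M_{kj}=k-j+1$. Setting the variables of $A_h$ to zero turns $R_h$ into $\mathsf H$, written in the variables $x$. We call this the \emph{classical limit}.

\begin{lemma}\label{lem:chart}
The following hold.
\begin{enumerate}
\item $R_h$ is the coordinate ring of the intersection of $\Hess(N,h)$ with the open opposite Schubert cell. In particular, it is a domain.
\item The translates of this chart by the centralizer of $N$ cover $\Hess(N,h)$.
\item Homogeneous elements of $R_h$ whose classical limits form a basis of $\mathsf H$ form a basis of $R_h$ over $A_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the affine space of sums of $N$ and a lower triangular matrix. Conjugation identifies it with the product of the lower unitriangular group $U^-$ and the space of companion matrices (\cite{Kostant78}). Hence $u\mapsto u^{-1}Nu$ identifies $U^-$ with the subscheme on which the characteristic polynomial is $z^n$. Now impose the condition $u^{-1}Nu\in H$ and apply Lemma~\ref{lem:R1}.

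(2) The complement of the union of the translates is closed and stable under the centralizer, which is connected and abelian. If it were not empty, it would contain a fixed flag by Borel's theorem. But the only flag fixed by $1+N$ is the standard flag, which lies in the chart.

(3) Since $\mathsf H$ is finite-dimensional, the $n$ relations together with the variables of $A_h$ form a homogeneous regular sequence. So $R_h$ is a finite free $A_h$-module, and the graded Nakayama lemma gives the claim.
\end{proof}

For the Peterson variety, $P_{1,j}\equiv q_{j-1}P_{1,j-2}$ modulo $P_{1,j-1}$. By induction, the resultant of $P_{1,n}$ and $P_{1,n-1}$ is $\pm\prod_jq_j^{\,j}$. Using this and the reversal of indices, we obtain the relations
\begin{equation}\label{eq:res}
 P_{1,n-1}(0)^n=\pm\prod_{j=1}^{n-1}q_j^{\,j},\qquad
 P_{2,n}(0)^n=\pm\prod_{j=1}^{n-1}q_j^{\,n-j}
\end{equation}
on the chart of $\Pet{n}$. Since $\Pet{n}\subseteq\Hess(N,h)$, the elements $P_{1,n-1}(0)$ and $P_{2,n}(0)$ are nonzero in every $R_h$.

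\subsection{The Schubert basis}
\begin{definition}\label{def:sigma}
We define $\sigma_w\in R_h$ for $w\in S_n$ by the following identity in $R_h\otimes\mathsf H$:
\begin{equation}\label{eq:cauchy}
 \prod_{j=1}^{n-1}(-1)^jP_{1,j}(y_{j+1})=\sum_{w\in S_n}\sigma_w\otimes\mathfrak S_{w_0w}(y).
\end{equation}
\end{definition}

The classical limit of the left side is $\prod_{k<l}(x_k-y_l)$, which is the class of the diagonal in $Fl_n\times Fl_n$. So the classical limit of $\sigma_w$ is $\mathfrak S_w(x)$. By Lemma~\ref{lem:chart}, the $\sigma_w$ form a basis of $R_h$ over $A_h$.

For the Peterson variety, $R_h$ is the standard presentation of $QH^*(Fl_n)$. In that case \eqref{eq:cauchy} expands $\mathfrak S_w$ in standard elementary monomials and replaces each factor by the corresponding coefficient of $P_{1,j}$, with the appropriate sign. Thus $\sigma_w$ is the quantum Schubert polynomial of Fomin--Gelfand--Postnikov, and it represents the Schubert class (\cite{FGP}).

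\subsection{Arcs centered on $D_i$}
\begin{lemma}\label{lem:lift}
Let $K$ be an algebraically closed field containing $A_h$. There are exactly $n!$ values $\ba\in K^n$ of $x$ for which $M$ is nilpotent. At each of them, $P_{1,n-1}(0)$ and $P_{2,n}(0)$ are nonzero. For such an $\ba$ and a monic $F\in K[[t]][z]$ of degree $n$, there is a unique $x\in\ba+tK[[t]]^n$ with
\[
 P_{1,n}(tz)=t^nF(z).
\]
It is given by power series in $t$ whose coefficients are polynomials in the coefficients of $F$.
\end{lemma}

\begin{proof}
The field extension $\Frac R_h/\Frac A_h$ is separable of degree $n!$. Hence $R_h\otimes_{A_h}K\cong K^{n!}$, and each resulting map $R_h\to K$ is injective. This proves the first two claims. It also shows that the map from $x$ to the coefficients of $P_{1,n}$ has invertible Jacobian at $\ba$. The rest follows from the formal inverse function theorem.
\end{proof}

Fix a bridge $i$, and let $K$ be an algebraic closure of $\Frac(A_h/(q_i))$. We embed $A_h$ in $K[[t]]$ by sending $q_i$ to $t^n$ and every other variable to itself. Lemma~\ref{lem:lift} applies to the two diagonal blocks of $M$ indexed by $[1,i]$ and $[i+1,n]$. It gives $i!(n-i)!$ vectors $\ba\in K^n$ for which both blocks are nilpotent. The element
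\[
 \kappa=-P_{1,i-1}(0)\,P_{i+2,n}(0)
\]
is nonzero at each $\ba$, and we choose $\rho_\ba\in K$ with $\rho_\ba^n=\kappa(\ba)$. Let $\mu_n$ denote the set of $n$-th roots of unity.

\begin{proposition}\label{prop:arcs}
For each $\ba$ and each subset $\Theta\subseteq\mu_n$ of size $i$, there is an $A_h$-algebra homomorphism $\phi_{\ba,\Theta}\colon R_h\to K[[t]]$ under which
\[
 x\equiv\ba \pmod t\qquad\text{and}\qquad P_{1,i}(tz)=t^iF(z),
\]
where $F\in K[[t]][z]$ is congruent to $\prod_{\zeta\in\Theta}(z-\rho_\ba\zeta)$ modulo $t$.
\end{proposition}

\begin{proof}
Let $F$ and $G$ be unknown monic polynomials of degrees $i$ and $n-i$. Use Lemma~\ref{lem:lift} to define $x$ by $P_{1,i}(tz)=t^iF(z)$ and $P_{i+1,n}(tz)=t^{n-i}G(z)$. By \eqref{eq:bridge}, the relation $P_{1,n}=z^n$ becomes
\[
 F(z)G(z)+P_{1,i-1}(tz)\,P_{i+2,n}(tz)=z^n.
\]
This is a system of $n$ equations in the $n$ coefficients of $F$ and $G$. Modulo $t$ it reads $FG=z^n-\rho_\ba^n$, and $\Theta$ specifies a solution. The Jacobian at that solution is, up to sign, the resultant of two coprime polynomials. So the solution lifts by Hensel's lemma.
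\end{proof}

There are $n!$ pairs $(\ba,\Theta)$, which is the rank of $R_h$ over $A_h$.

\section{The normalization of $\Hess(N,h)$}

\subsection{Orders of vanishing of the Schubert basis}
We keep the bridge $i$ fixed. The following estimate is the main step. It holds for all bridges with one and the same basis.

\begin{proposition}\label{prop:order}
For every $\phi=\phi_{\ba,\Theta}$ and every $w\in S_n$, the series $\phi(\sigma_w)$ is divisible by $t^{\ell_i(w)}$.
\end{proposition}

\begin{proof}
Put $d=i(n-i)$, and consider the ideal
\[
 \mathcal F=\sum_{a=0}^dt^{d-a}K[[t]]\otimes F_i^a\ \subseteq\ K[[t]]\otimes\mathsf H.
\]
In any element of $\mathcal F$, the coefficient of $\mathfrak S_{w_0w}$ is divisible by $t^{d-\ell_i(w_0w)}=t^{\ell_i(w)}$. It therefore suffices to show that $\phi$ sends the left side of \eqref{eq:cauchy} into $\mathcal F$.

By \eqref{eq:bridge}, the factor with index $j\ge i$ lies in the ideal generated by $P_{1,i}(y_{j+1})$ and $t^n$. Hence the product lies in the ideal generated by the elements
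\begin{equation}\label{eq:ST}
 t^{n|S|}\prod_{l\in T}P_{1,i}(y_l),\qquad S\sqcup T=[i+1,n].
\end{equation}
The product over $T$ is symmetric in $y_T$. By Proposition~\ref{prop:arcs}, its part of degree $a$ is divisible by $t^{i|T|-a}$. By Lemma~\ref{lem:sym}, the corresponding part of \eqref{eq:ST} lies in
\[
 t^{\,n|S|+i|T|-a}K[[t]]\otimes F_i^{a-|S||T|}.
\]
Since $n=i+|S|+|T|$, the exponent of $t$ and the index of $F_i$ add up to
\[
 n|S|+i|T|-|S||T|=d+|S|^2\ge d.
\]
So every element \eqref{eq:ST} belongs to $\mathcal F$.
\end{proof}

\begin{proposition}\label{prop:unit}
The square matrix with entries $t^{-\ell_i(w)}\phi_{\ba,\Theta}(\sigma_w)$ is invertible over $K[[t]]$.
\end{proposition}

\begin{proof}
We compare $\{\sigma_w\}$ with a second basis. For a partition $\lambda$ in the $i\times(n-i)$ rectangle, let $s_\lambda\in R_h$ be the Schur polynomial evaluated at the roots of $P_{1,i}$. Choose monomials $x^m$ that give a basis of $H^*(Fl_i\times Fl_{n-i})$. By the Leray--Hirsch theorem and Lemma~\ref{lem:chart}, the products $s_\lambda x^m$ form a basis of $R_h$ over $A_h$. We have
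\begin{equation}\label{eq:second}
 t^{-|\lambda|}\phi_{\ba,\Theta}(s_\lambda x^m)\equiv s_\lambda(\rho_\ba\Theta)\,\ba^m\pmod t.
\end{equation}

For fixed $\ba$, the matrix $(s_\lambda(\rho_\ba\Theta))_{\Theta,\lambda}$ is invertible. Indeed, after rescaling its rows it is the $i$-th exterior power of a Vandermonde matrix. The matrix $(\ba^m)_{\ba,m}$ is also invertible, by Lemmas~\ref{lem:chart} and \ref{lem:lift} for the two diagonal blocks. It follows that the matrix \eqref{eq:second} is invertible. Therefore
\[
 \ord_t\det\bigl(\phi_{\ba,\Theta}(s_\lambda x^m)\bigr)=i!\,(n-i)!\sum_\lambda|\lambda|=\sum_{w}\ell_i(w).
\]
A change of basis over $A_h$ has constant determinant, so $\det(\phi_{\ba,\Theta}(\sigma_w))$ has the same order. Together with Proposition~\ref{prop:order}, this proves the claim.
\end{proof}

\subsection{The main theorem}
Let $\widetilde R_h$ be the integral closure of $R_h$ in its field of fractions. For $w\in S_n$, we put
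\[
 q^{e(w)}=\prod_{i\text{ a bridge}}q_i^{\lfloor\ell_i(w)/n\rfloor}
 \qquad\text{and}\qquad
 \widetilde\sigma_w=q^{-e(w)}\sigma_w.
\]

\begin{theorem}\label{thm:main}
The elements $\widetilde\sigma_w$ $(w\in S_n)$ form a basis of $\widetilde R_h$ over $A_h$.
\end{theorem}

\begin{proof}
Write $f\in\Frac R_h$ as $\sum_wf_w\sigma_w$ with $f_w\in\Frac A_h$. It is integral over $A_h$ exactly when its characteristic polynomial has coefficients in $A_h$. This can be tested after localizing at each prime $\mathfrak p\subset A_h$ of height one.

Suppose first that $\mathfrak p$ is not of the form $(q_i)$ for a bridge $i$. On the chart, $D_i$ is the zero set of $q_i$. So $(R_h)_{\mathfrak p}$ is regular by Lemma~\ref{lem:R1}, and $f$ is integral over $(A_h)_{\mathfrak p}$ if and only if every $f_w$ lies in $(A_h)_{\mathfrak p}$.

Next let $\mathfrak p=(q_i)$ for a bridge $i$. By Proposition~\ref{prop:unit}, the maps $\phi_{\ba,\Theta}$ give an isomorphism $R_h\otimes_{A_h}K((t))\cong K((t))^{n!}$. So the roots of the characteristic polynomial of $f$ are the $\phi_{\ba,\Theta}(f)$, and
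\begin{equation}\label{eq:criterion}
 f\text{ is integral over }(A_h)_{(q_i)}\iff\phi_{\ba,\Theta}(f)\in K[[t]]\text{ for all }(\ba,\Theta).
\end{equation}
By Proposition~\ref{prop:unit} again, the right side means that $n\ord_{q_i}(f_w)+\ell_i(w)\ge0$ for all $w$. Equivalently, $\ord_{q_i}(f_w)\ge-\lfloor\ell_i(w)/n\rfloor$.

Combining all $\mathfrak p$, we see that $f$ is integral if and only if $f_w\in q^{-e(w)}A_h$ for all $w$.
\end{proof}

\begin{corollary}\label{cor:CM}
The normalization of every regular nilpotent Hessenberg variety in type A is Cohen--Macaulay.
\end{corollary}

\begin{proof}
The ring $\widetilde R_h$ is finite and free over a polynomial ring. Now apply Lemma~\ref{lem:chart}~(2). The case where $h(j)=j$ for some $j<n$ follows by taking products.
\end{proof}

The maximum of $\ell_i$ is $i(n-i)$. Hence $\Hess(N,h)$ fails to be normal exactly when there is a bridge $i$ with $2\le i\le n-2$. This recovers the criterion of \cite{AI}.

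\begin{corollary}\label{cor:QH}
The integral closure of $QH^*(Fl_n)$ has the $\C$-basis
\[
 \{q^d\widetilde\sigma_w\mid d\in\Z_{\ge0}^{n-1},\ w\in S_n\},
\]
whose structure constants are nonnegative integers. The conductor of this ring extension is free over $\C[q]$ on the elements $q^{e(w_0w)}\sigma_w$.
\end{corollary}

\begin{proof}
The nonzero structure constants are three-point Gromov--Witten invariants of $Fl_n$. For the second claim, use the quantum Poincar\'e pairing. It satisfies $\langle\sigma_u,\sigma_v\rangle=\delta_{u,w_0v}$ and $\langle fg,g'\rangle=\langle f,gg'\rangle$. Consequently $f\widetilde R_h\subseteq R_h$ if and only if $\langle f,\widetilde\sigma_v\rangle\in\C[q]$ for all $v$.
\end{proof}

\begin{example}
Let $n=4$. Then $\ell_1,\ell_3\le3$, and $\ell_2(w)=4$ precisely for $w=3412$, $3421$, $4312$, $4321$. So the integral closure of $QH^*(Fl_4)$ is obtained by dividing these four Schubert classes by $q_2$ and keeping the other twenty.
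\end{example}

\section{Branches and intersection cohomology of $\Pet{n}$}
From now on we consider the Peterson variety. We write $R$ for $R_h$, and $\nu\colon\widetilde{Pet}_n\to\Pet{n}$ for the normalization. For $J\subseteq[n-1]$, put
\[
 I=[n-1]\setminus J=\{i_1<\dots<i_{k-1}\}.
\]
With $i_0=0$ and $i_k=n$, the \emph{blocks} of $J$ are the intervals $[i_{a-1}+1,i_a]$, of sizes $n_a=i_a-i_{a-1}$. The cell $X_J^\circ$ consists of the points that lie on $D_i$ exactly for $i\in I$ (\cite[Sect.~3]{AHKZ}).

\subsection{The number of branches}
The number of orbits of $\mu_n$ on its subsets of size $i$ is the necklace number
\[
 \neck(n,i)=\frac1n\sum_{d\mid\gcd(n,i)}\varphi(d)\binom{n/d}{i/d}.
\]

\begin{theorem}\label{thm:branches}
At every point of $X_J^\circ$, the number of branches of $\Pet{n}$ is
\[
 b_J=\begin{cases}
 1&\text{if }k=1,\\
 \neck(n,n_1)&\text{if }k=2,\\
 \gcd(n_1,\dots,n_k)&\text{if }k\ge3.
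 \end{cases}
\]
The variety $\nu^{-1}(X_J^\circ)$ is a disjoint union of $b_J$ copies of $\C^{|J|}$. Thus $\widetilde{Pet}_n$ is paved by affines, and its Poincar\'e polynomial is $\sum_Jb_Jt^{2|J|}$.
\end{theorem}

We first need a combinatorial lemma. Let $\ell^J(w)$ be the number of inversions of $w$ whose two positions lie in different blocks. For $d\in\Z^{n-1}$, we define
\[
 \delta(q^d\sigma_w)=\ell^J(w)+\sum_{a=1}^{k-1}(n_a+n_{a+1})\,d_{i_a}.
\]

\begin{lemma}\label{lem:delta}
Let $k\ge2$. Then $\delta(\widetilde\sigma_w)\ge0$ for all $w$, and equality holds for exactly $b_J\,n_1!\cdots n_k!$ permutations.
\end{lemma}

\begin{proof}
For $p<r$, let $\epsilon_{pr}$ be $1$ if $w(p)>w(r)$ and $0$ otherwise. We claim that
\[
 n\,\ell^J(w)-\sum_a(n_a+n_{a+1})\,\ell_{i_a}(w)=\sum_{p<r<s}(\epsilon_{pr}+\epsilon_{rs}-\epsilon_{ps}),
\]
where $p,r,s$ range over positions in three different blocks. Indeed, an inversion between blocks $a<b$ contributes $n-n_a-n_b-2\sum_{a<c<b}n_c$ to each side.

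A summand on the right is $0$ if $w(p),w(r),w(s)$ are in increasing cyclic order, and it is $1$ otherwise. Hence $\delta(\widetilde\sigma_w)\ge0$. Equality holds if and only if all these triples are in increasing cyclic order and $n$ divides $\ell_i(w)$ for all $i\in I$. Both conditions depend only on the coset $w(S_{n_1}\times\dots\times S_{n_k})$, so we count cosets.

If $k=2$, the first condition is empty. The generating function of $\ell_{n_1}$ on cosets is the Gaussian binomial coefficient. Averaging it over the $n$-th roots of unity gives $\neck(n,n_1)$.

Let $k\ge3$. Place $1,\dots,n$ on a circle, and color $w(p)$ by the block of $p$. Suppose that two points $v,v'$ of one color have other colors on both arcs between them. Since $k\ge3$, we can choose one point on each arc so that these two points have different colors, both different from that of $v$. They form oppositely oriented triples with $v$ and with $v'$, which violates the first condition.

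So the first condition says that the colors occupy consecutive arcs in their natural cyclic order. In other words, the coset contains a rotation $p\mapsto p+m$ for a unique $m\in\Z/n$. For this rotation, $\ell_i\equiv mi$ modulo $n$. The number of $m$ with $mi\equiv0$ for all $i\in I$ is $\gcd(n_1,\dots,n_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
The open cell is smooth, so let $k\ge2$. The centralizer of $N$ preserves the cells. By Lemma~\ref{lem:chart}, it is enough to count preimages of points in $Z=X_J^\circ\cap\Spec R$. The variety $Z$ is smooth and irreducible. It parametrizes nilpotent diagonal blocks, so it is finite of degree $\prod_an_a!$ over the torus with coordinates $q_j$ $(j\in J)$. Put $R'=\widetilde R[q_j^{-1}\mid j\in J]$.

\emph{Upper bound.} Suppose that $q^d\sigma_w$ occurs in $\sigma_u\sigma_v$. Then some map $\P^1\to Fl_n$ of degree $d$ sends $0,1,\infty$ into general translates of the three corresponding Schubert varieties. Project it to the partial flag variety $Fl_I$ of type $I$. The images of the three Schubert varieties have codimensions $\ell^J(u)$, $\ell^J(v)$ and $\dim Fl_I-\ell^J(w)$. The space of maps to $Fl_I$ of the projected degree has dimension $\dim Fl_I+\sum_a(n_a+n_{a+1})d_{i_a}$ (\cite{FP}). Kleiman's theorem now gives
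\begin{equation}\label{eq:LL}
 \delta(q^d\sigma_w)\ge\delta(\sigma_u)+\delta(\sigma_v).
\end{equation}

By Theorem~\ref{thm:main}, the elements $q^d\widetilde\sigma_w$ with $d_i\ge0$ for $i\in I$ form a $\C$-basis of $R'$. By \eqref{eq:LL} and Lemma~\ref{lem:delta}, those with $\delta>0$ span an ideal $\mathfrak a$. This ideal contains the $q_i$ with $i\in I$. A power of it lies in the ideal that they generate, because $\delta$ is bounded on the $\widetilde\sigma_w$. Thus $\mathfrak a$ defines the set $\nu^{-1}(Z)$.

By Lemma~\ref{lem:delta}, $R'/\mathfrak a$ is free of rank $b_J\prod_an_a!$ over $\C[q_j^{\pm1}\mid j\in J]$. So a general point of $Z$ has at most $b_J$ preimages. Moreover, $\nu^{-1}(Z)$ is cut out by $|I|$ equations, so each of its components dominates $Z$. Since $Z$ is normal, the bound holds at every point of $Z$.

\emph{Lower bound.} Let $p\in Z$. Fix $i\in I$ and a vector $\ba$ as in Proposition~\ref{prop:arcs}. The vector $\ba$ defines a $K$-point $\eta$ over the generic point of the irreducible variety $D_i$. Each $\phi_{\ba,\Theta}$ extends to $R'\to K[[t]]$, and setting $t=0$ gives a $K$-point $\eta_\Theta$ of $\Spec R'$ over $\eta$. Choose a place of $K$ with values in $\C$ that specializes $\eta$ to $p$. As $\nu$ is finite, it specializes each $\eta_\Theta$ to a point $p_\Theta\in\nu^{-1}(p)$. We show that there are at least $b_J$ distinct points $p_\Theta$.

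Let $k=2$. Let $Q$ be a homogeneous symmetric polynomial of degree $nd$ in $i$ variables. Evaluate it at the roots of $P_{1,i}$ and divide by $q_i^d$. By \eqref{eq:criterion}, the result lies in $R'$, and its value at $p_\Theta$ is $Q(\Theta)\kappa(p)^d$. Here $\kappa(p)\ne0$, by \eqref{eq:res} for the two blocks. The polynomials $Q$ span the $\mu_n$-invariant symmetric polynomials, so they separate the $\neck(n,i)$ orbits of subsets $\Theta$.

Let $k\ge3$, and put $g=b_J$. Consider
\[
 f=P_{1,n-1}(0)^{n/g}\prod_{l\in I}q_l^{-l/g}.
\]
By \eqref{eq:res} we have $f^g=\pm\prod_{j\in J}q_j^{\,j}$, so $f$ is a unit of $R'$. Under $\phi_{\ba,\Theta}$, the element $P_{1,n-1}(0)$ is congruent to $P_{1,i}(0)P_{i+1,n-1}(0)$ modulo $t^n$. Hence $f(p_\Theta)$ is $(\prod_{\zeta\in\Theta}\zeta)^{n/g}$ times a nonzero number independent of $\Theta$. The product over $\Theta$ takes every value in $\mu_n$. So $f$ takes $g$ distinct values at the points $p_\Theta$.

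We have shown that all fibers of $\nu^{-1}(X_J^\circ)\to X_J^\circ$ have $b_J$ points, and that every component of the source is dominant. Since the target is smooth, this finite map is \'etale when the source is given its reduced structure. It is a trivial covering because $X_J^\circ$ is an affine space.
\end{proof}

\begin{example}
The variety $\Pet{6}$ has $1,3,4,3,1$ branches at general points of $D_1,\dots,D_5$. It has two branches along the cell with block sizes $(2,2,2)$, and it is unibranch along every other cell. The Poincar\'e polynomial of its normalization is
\[
 1+5t^2+10t^4+11t^6+12t^8+t^{10}.
\]
\end{example}

\subsection{Intersection cohomology}
For $1\le c\le n-2$, we define $g(n,c)$ by
\begin{multline*}
 2g(n,c)=2+\binom{n-2}{c-1}-\neck(n,c)\\ -\neck(n-1,c)-\neck(n-1,c-1).
\end{multline*}

\begin{lemma}\label{lem:curve}
Let $J$ have block sizes $(1,n-1-c,c)$. There is a divisorial valuation of $\C(\Pet{n})$ with center $X_J$ whose residue field contains the function field of $X_J\times C_c$, where $C_c$ is a curve of genus $g(n,c)$.
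\end{lemma}

\begin{proof}
The map $z\mapsto r=z^n/(z-1)$ has three branch points. Its local monodromies are an $n$-cycle, an $(n-1)$-cycle and a transposition, which generate $S_n$. So the monic factors of degree $c$ of $z^n-r(z-1)$ are parametrized by an irreducible cover of the $r$-line, of degree $\binom nc$. Let $C_c$ be its smooth projective model. The numbers of points of $C_c$ over the three branch points are
\[
 \neck(n,c),\qquad \neck(n-1,c)+\neck(n-1,c-1),\qquad \binom nc-\binom{n-2}{c-1}.
\]
The Riemann--Hurwitz formula shows that its genus is $g(n,c)$.

Put $m=n-c$, so that $I=\{1,m\}$. Let $K$ be an algebraic closure of $\C(r,q_j\mid j\in J)$. Choose diagonal entries $\ba$ in $K$ that make the blocks $[2,m]$ and $[m+1,n]$ nilpotent. Let $\beta$ and $\gamma$ be the values at $\ba$ of $P_{3,m}(0)$ and $P_{2,m-1}(0)P_{m+2,n}(0)$. They are nonzero by Lemma~\ref{lem:lift}.

Let $s$ be an unknown scalar, and let $F$ and $G$ be unknown monic polynomials of degrees $m-1$ and $c$. Using Lemma~\ref{lem:lift}, we set
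\begin{gather*}
 x_1=t,\qquad q_1=t^ms/\beta,\qquad q_m=t^{n-1}r/\gamma,\\
 P_{2,m}(tz)=t^{m-1}F(z),\qquad P_{m+1,n}(tz)=t^cG(z).
\end{gather*}
Apply \eqref{eq:bridge} at the bridges $m$ and $1$. Modulo $t$, the equation $t^{-n}P_{1,n}(tz)=z^n$ becomes
\[
 \bigl((z-1)F(z)+s\bigr)\,G(z)=z^n-r(z-1).
\]
The right side has distinct roots, and $(F,s)\mapsto(z-1)F+s$ is an isomorphism onto the monic polynomials of degree $m$. So Hensel's lemma yields a homomorphism $\psi\colon R\to K[[t]]$.

The images of $x_1$, $q_m$ and the $q_j$ $(j\in J)$ are $n-1$ algebraically independent elements, so $\psi$ is injective. The valuation $\ord_t\circ\psi$ has center $X_J$. Its residue field contains $\C(X_J)$, and hence $\gamma$. It also contains $r$ and the coefficients of $G$ modulo $t$, as one sees by dividing by powers of $x_1$. Thus it contains $\C(X_J\times C_c)$. This field has transcendence degree $n-2$, so the valuation is divisorial.
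\end{proof}

We use rational coefficients, and we number intersection cohomology from degree $0$.

\begin{theorem}\label{thm:IH}
We have
\[
 \dim IH^2(\Pet{n})=\sum_{i=1}^{n-1}\neck(n,i)
 \quad\text{and}\quad
 \dim IH^3(\Pet{n})\ge\sum_{c=1}^{n-2}2g(n,c).
\]
The last sum is positive for $n\ge8$, and it is asymptotic to $2^{n-2}$. In particular, for $n\ge8$ no resolution of singularities of $\Pet{n}$ is paved by affines.
\end{theorem}

\begin{proof}
Write $Y=\Pet{n}$, and let $U\cong\C^{n-1}$ be its open cell. Choose a projective resolution $f\colon X\to Y$ that is an isomorphism over $U$, such that $X\setminus U=\bigcup_jE_j$ is a simple normal crossing divisor. We may assume that each valuation of Lemma~\ref{lem:curve} is given by one of the $E_j$. Since $U$ has no cohomology in positive degree, the weight spectral sequence (\cite{Deligne}) shows that the Gysin maps
\begin{equation}\label{eq:gysin}
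 \bigoplus_jH^{p-2}(E_j)(-1)\longrightarrow H^p(X)\qquad(p=2,3)
\end{equation}
are isomorphisms.

Remove from $Y$ a suitable closed subset $\Sigma\subseteq Y\setminus U$ of codimension at least three, and put $Y'=Y\setminus\Sigma$ and $X'=f^{-1}(Y')$. We may arrange that the fibers over $Y'$ have dimension at most one, and that those of dimension one lie over a smooth closed subvariety $Z\subset Y'$ of pure codimension two. We may also arrange that their one-dimensional components are parametrized by a finite \'etale cover $\bigsqcup_jZ_j$ of $Z$. Here there is one connected $Z_j$ for each exceptional divisor $E_j$ meeting $X'$. After further blowing up over $\Sigma$, the set $X\setminus X'$ is a union of some of the $E_j$.

The map $X'\to Y'$ is semismall. The decomposition theorem (\cite{Saito}) therefore gives isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:decomp}
 H^p(X')\cong IH^p(Y')\oplus\bigoplus_jH^{p-2}(Z_j)(-1).
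\end{equation}

Take $p=2$. The space $H^2(X')$ has a basis given by the $E_j$ that meet $X'$, because $H^1(U)=H^2(U)=0$. So $\dim IH^2(Y')$ is the number of nonexceptional $E_j$. These correspond to the prime divisors of $\widetilde{Pet}_n$ outside $U$, which are counted by Theorem~\ref{thm:branches}. Moreover, $IH^2(Y)=IH^2(Y')$ since $\Sigma$ has codimension at least three. This proves the first formula.

Take $p=3$. For a variety $V$, let $\irr(V)$ be the first Betti number of a smooth projective model. If $V$ is smooth, this is $\dim W_1H^1(V)$. The space $W_3H^3(X')$ is the quotient of $H^3(X)$ by the Gysin images of the divisors outside $X'$. So \eqref{eq:gysin} and \eqref{eq:decomp} give
\[
 \dim W_3IH^3(Y')=\sum_{E_j\cap X'\ne\emptyset}\irr(E_j)-\sum_j\irr(Z_j).
\]
Each exceptional $E_j$ meeting $X'$ dominates $Z_j$, so $\irr(E_j)\ge\irr(Z_j)$. The divisor given by Lemma~\ref{lem:curve} dominates $Z_j\times C_c$, so for this divisor the difference is at least $2g(n,c)$. These divisors are distinct because their centers are. Finally, $IH^3(Y)$ surjects onto $W_3IH^3(Y')$, since intersection cohomology of degree $4$ with supports in $\Sigma$ has weights at least $4$ (\cite{Saito}). This proves the inequality.

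We have $\sum_c\binom{n-2}{c-1}=2^{n-2}-1$, while the necklace numbers add up to $O(2^n/n)$. This gives the asymptotic statement. Next, $\neck(m,2)=\lfloor m/2\rfloor$, and $\neck(m,3)$ equals $(m-1)(m-2)/6$, plus $2/3$ when $3$ divides $m$. Substituting these values gives
\[
 2g(n,3)\ge\frac{(n-3)(n-7)}6,
\]
which is positive for $n\ge8$.

The last assertion holds because $IH^3(Y)$ is a direct summand of the third cohomology of every resolution, whereas a complete variety paved by affines has no odd cohomology.
\end{proof}

\begin{example}
We have $g(8,3)=g(8,4)=g(8,5)=1$. Hence $\dim IH^3(\Pet{8})\ge6$, although $H^3(\Pet{8})=0$.
\end{example}

\section{Relations to other works}\label{sec:relations}

\subsection{Relations to singularities of Hessenberg varieties}
Insko--Yong (\cite{IY}) determined the singular locus of $\Pet{n}$ and proved that $\Pet{n}$ is a local complete intersection. The latter property and reducedness were extended to the varieties $\Hess(N,h)$ in \cite{ADGH}. The closest earlier result to Theorem~\ref{thm:main} is the normality criterion of Abe--Insko (\cite{AI}), and the analysis of cells of codimension one in Lemma~\ref{lem:R1} reproduces theirs. The description of $R_h$ as a deformation of $H^*(Fl_n)$ is due to Horiguchi--Shirato (\cite{HS}). It extends the theorem of Peterson and Kostant.

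\subsection{Relations to quantum Schubert calculus}
For the Peterson variety, Definition~\ref{def:sigma} is the quantum Cauchy identity of Kirillov--Maeno (\cite{KM}). For general $h$, the $\sigma_w$ are specializations of Fulton's universal Schubert polynomials (\cite{Fulton}).

The inequality \eqref{eq:LL} belongs to the theory of filtrations on quantum cohomology developed by Leung--Li (\cite{LL}). Their filtration suggested the exponents in \eqref{eq:intro}. Our results show that for Grassmannians it records the orders of vanishing along the branches of the Peterson variety. When $J=\emptyset$, the identity in the proof of Lemma~\ref{lem:delta} is the one behind Daniels' inequality between the rank correlations of Kendall and Spearman (\cite{Daniels}).

Several questions are not settled here. The positivity in Corollary~\ref{cor:QH} is geometric, and we give no counting rule for the structure constants. For those of degree zero, such a rule was recently obtained by Hodges--Yin (\cite{HY}). We do not construct an explicit resolution, and in degree three Theorem~\ref{thm:IH} is only a lower bound. Finally, Proposition~\ref{prop:arcs} depends on the factorizations of $z^n-\kappa$ being simple solutions, which amounts to the semisimplicity of the quantum cohomology of Grassmannians. This property fails for some homogeneous spaces in other Lie types, and we make no claim about the normalization there.

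\end{document}
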